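# Exact long-chain asymptotics of de Gennes' model for reptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-chain behavior of de Gennes' lattice model of a polymer in a gel is derived rigorously in every dimension $d\ge2$. The rescaled diffusion coefficient $N^2D$ converges to a constant $A$, the longest relaxation time obeys $\tau/N^3\to1/(d\pi^2A)$, and the end-to-end autocorrelation converges to the Doi–Edwards function. The finite-size correction to $N^2D$ is positive and at least of order $N^{-1/2}$. In three dimensions $4/25\le A\le5/24$. These results exclude both the correction exponent $-2/3$ and the amplitude $\tau\approx0.13N^3$ that were inferred from simulations.

---

Reptation theory [1,2] predicts $D\sim N^{-2}$ and $\tau\sim N^3$ for a chain of $N$ segments trapped in a gel. A standard test of these laws is de Gennes' lattice model, or cage model, first simulated by Evans and Edwards [3]. Barkema and Krenzlin [4] simulated chains of up to 200 steps in three dimensions and reported $DN^2=0.173+1.9N^{-2/3}$ and $\tau\approx0.13N^3$. Van Heukelum, Barkema and Bisseling [5] added numerically exact results for up to 15 monomers. They estimated the limit as $0.175(2)$ and found a correction close to $N^{-1/2}$, the order expected from Doi's contour-length fluctuations [6]. All these values are extrapolations. Analytical treatments such as [7] replace the hairpins by independent defects, and we know of no proof that the limits exist in the model itself.

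This paper proves that they exist, relates them exactly, and bounds them. It also proves that the correction to $N^2D$ cannot decay faster than $N^{-1/2}$.

More is known about Rubinstein's repton model [8]. Prähofer and Spohn [9] found its limit by variational bounds and confined its correction exponent to the range from $-1$ to $-1/2$. Density-matrix calculations [10] favor $-1/2$. We borrow the variational strategy of [9]. In de Gennes' model, however, hairpins nest and form branches, and the mobility of stored length has no known closed form. We therefore use three further tools: the optimal current of the infinite chain, which we never need to compute; a bound on the equilibration of the branches; and a circulation that detects contour-length fluctuations.

We first define the model and state the results, and then set up the variational method. The diffusion constant and the relaxation times are treated in turn.

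## I. De Gennes' model for reptation

Monomers $X_0,\dots,X_N\in\mathbb Z^d$ are joined by unit steps. Put

$$q=2d,\qquad v=\frac{q-2}{q},\qquad \alpha=\frac1{q-1}.$$

An end monomer, or a monomer whose two neighbors coincide (a hairpin), jumps at rate one to each site allowed by its bonds. This is the time unit of [4]. The dynamics is reversible for independent uniform steps, with Dirichlet form

$$\mathcal E(f)=\tfrac12\Big\langle\sum_{\rm moves}|f(\text{after})-f(\text{before})|^2\Big\rangle .$$

The longest relaxation time is $\tau=\max\mathrm{Var}(f)/\mathcal E(f)$, taken over functions $f$ of the steps. The diffusion coefficient $D=\lim_{t\to\infty}\langle|X_0(t)-X_0(0)|^2\rangle/2dt$ satisfies

$$dD=\min_f\mathcal E(X_0+f),\tag1$$

because the minimizing vector-valued $f$ turns $X_0+f$ into a martingale. Finally, let $\mathbf R=X_N-X_0$ and $\phi(t)=\langle\mathbf R(0)\cdot\mathbf R(t)\rangle$.

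**Theorem.** *For each $d\ge2$ there are constants $A$ and $c>0$, with*

$$\frac4{(2d-1)^2}\le A\le\frac{2d-1}{2d(d-1)^2},\tag2$$

*such that, with $B=1/(d\pi^2A)$ and $N\to\infty$,*

$$N^2D\to A,\qquad N^2D\ge A+cN^{-1/2}\ \text{ for all large }N,\tag3$$

$$\frac{\tau}{N^3}\to B,\qquad \frac{\phi(tN^3)}N\to\frac8{\pi^2}\sum_{p\ \rm odd}\frac{e^{-p^2t/B}}{p^2}\quad(t\ge0).\tag4$$

Below, $C$ and $c$ are positive constants that may change from line to line and do not depend on $N$.

## II. Variational method

### The tube frame

As usual [11], we lift the chain to the tree of degree $q$. A labelling assigns a unit lattice vector to each directed edge of the tree. Reversing an edge changes the sign, and the $q$ edges leaving a vertex carry different vectors. We draw the labelling uniformly at random and write $E_\lambda$ for its average. A path $(x_i)$ on the tree then spells a sequence of steps. Its hairpin indicators are $n_i=\mathbf 1[x_{i-1}=x_{i+1}]$.

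Fix a doubly infinite geodesic $(\gamma_k)$, the tube, and let $r_k$ be the label of the edge from $\gamma_{k-1}$ to $\gamma_k$. These labels form a stationary non-backtracking Markov chain, whose nontrivial eigenvalues are $\pm\alpha$. In particular,

$$E_\lambda[r_{k\pm1}\mid r_k]=\alpha r_k,\qquad E_\lambda[r_j\cdot r_k]=\alpha^{|j-k|},\qquad \sum_k\alpha^{|k|}=1/v.\tag5$$

For a vertex $x$, let $\gamma_{y(x)}$ be the nearest tube vertex and $h(x)$ the distance to it. Put $\beta=y+h$ and $\bar\beta=y-h$. The functions $(q-1)^{-\beta}$ and $(q-1)^{\bar\beta}$ are harmonic. Hence the weights

$$\mu(x_a,\dots,x_b)=\frac{q-1}q\;q^{-(b-a)}\,(q-1)^{\bar\beta(x_b)-\beta(x_a)}$$

are consistent and define a measure $\mu$ on doubly infinite paths $\omega$, which run from one end of the tube to the other. It has the following properties.

- It is invariant under hairpin moves, under translations along the tube, and under the shift $T$ that replaces $x_i$ by $x_{i+1}$.
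- Each slice $\Omega_m=\{\beta(x_0)=-m\}$ has mass one. Within a slice, $h(x_0)$ has a geometric tail, and $h(x_0)=0$ has probability $(q-1)/q$.
- Given $x_0$, the two halves of the path are independent. For $i\ge0$, both $\bar\beta(x_i)$ and $-\beta(x_{-i})$ are random walks with independent steps $\pm1$ of mean $v$.
- After averaging over labellings, the steps leaving $x_0$ along either half are independent and uniform, by the mean value property of harmonic functions. By shift invariance the whole sequence of steps is then independent and uniform.

For a quantity that is invariant under joint translation of path and labelling, $\langle\cdot\rangle$ denotes its average over the labelling and any one slice. The corresponding norm is $\|\cdot\|$. A *shape function* is a function of the path that is invariant under all tree automorphisms fixing both ends of the tube. Such a function is determined by the steps.

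Let $\omega^{l,a}$ be $\omega$ with a hairpin of tip $a$ inserted after monomer $l$; the earlier monomers keep their numbers. The weights give

$$\int n_{l+1}G\,d\mu=q^{-2}\int\sum_{a\sim x_l}G(\omega^{l,a})\,d\mu,\qquad \omega^{l,x_{l+1}}=\omega^{l+1,x_l}.\tag6$$

The second identity is how a hairpin slides along the chain.

Define the self-adjoint operator $\nabla_iG=\sqrt q\,n_i(G-\overline G)$, where $\overline G$ is the average of $G$ over the $q$ positions of the tip $x_i$. For a function $f$ of the finite chain,

$$\mathcal E(f)=\sum_{0<i<N}\|\nabla_if\|^2+q\|\nabla_0f\|^2+q\|\nabla_Nf\|^2\ \ge\ \sum_{i=0}^N\|\nabla_if\|^2.\tag7$$

### The optimal current

In analogy with the variational formula for non-gradient lattice gases [12], we define

$$\kappa=\inf_\varphi\kappa_\varphi,\qquad \kappa_\varphi=\Big\|\nabla_0\Big(y(x_0)+\sum_k\varphi\circ T^k\Big)\Big\|^2,\qquad A=\frac{\kappa}{dv^2}.\tag8$$

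Here $\varphi$ runs over bounded shape functions of finitely many $x_i$. Let $J$ be the minimizer in the $L^2$ closure of these gradients, and put $J_i=J\circ T^i$. Since $J$ is an orthogonal projection,

$$\langle J^2\rangle=\langle J\,\nabla_0y(x_0)\rangle=\kappa,\qquad\sum_i\langle J_i\nabla_iG\rangle=0.\tag9$$

The last identity holds for every square-integrable, translation-invariant $G$ that depends on the labelling and on finitely many $x_i$. Indeed, averaging over the labelling and over the automorphisms that fix the tube pointwise reduces $G$ to a shape function. Taking $G=h(x_0)$ shows that

$$W=J_{-1}\nabla_{-1}\beta(x_{-1})\quad\text{satisfies}\quad\langle W\rangle=\kappa,\quad\|W\|<\infty .$$

Let $F$ depend on the path only through $x_0,\dots,x_N$. For a weight $u(k)$, write $u'(k)=[u(k+1)-u(k-1)]/2$. Since $\beta(x_{-1})=\beta(x_0)\pm1$, Eq. (9) with $G=u(\beta(x_{-1}))F$ gives

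$$\sum_{i=0}^N\big\langle u(\beta(x_{-1}))\,J_i\nabla_iF\big\rangle=-\big\langle u'(\beta(x_0))\,WF\big\rangle\tag{10}$$

whenever $G$ is translation invariant. If instead $F$ is bounded, $u$ has finite support and neither depends on the labelling, we sum $G$ over its translates. Then (10) holds with $\int d\mu$ in place of $\langle\cdot\rangle$.

### Bounds on the amplitude

The choice $\varphi=0$ gives $\kappa\le2(q-1)/q^2$, which is the upper bound in (2). For the lower bound, consider the two currents

$$I_0=n_0(n_1-n_{-1}),\qquad \tilde I_0=I_0-(c_1-c_{-1}),\qquad c_i=n_{i-1}n_{i+1}(n_i-1/q),$$

and their shifts $I_i$, $\tilde I_i$. Each current is multiplied by $\sqrt q$ under $\nabla_0$. The sum of its shifts telescopes to distant boundary terms of zero total mean, and these are independent of any given $\varphi$. Both currents are therefore orthogonal to the gradients of $\varphi$ in (8).

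By (6), $\langle I_0\nabla_0y(x_0)\rangle=2vq^{-3/2}$. The terms $c_{\pm1}$ add nothing to this, because $c_1$ is symmetric under exchange of the tips $x_0$ and $x_2$. Thus

$$\langle JI_0\rangle=\langle J\tilde I_0\rangle=2vq^{-3/2}.\tag{11}$$

The $n_i$ are independent with mean $1/q$, and

$$\tilde I_0=n_0\big[(1-n_2)(n_1-1/q)-(1-n_{-2})(n_{-1}-1/q)\big].$$

Hence $\|\tilde I_0\|^2=2(q-1)^2/q^4$. Cauchy–Schwarz in (11) gives $\kappa\ge2v^2q/(q-1)^2$, which is the lower bound in (2).

### Equilibration of stored length

We show that every function $F$ of $x_0,\dots,x_N$ satisfies

$$\mathrm{Var}(F\mid x_0)\le CN^2\sum_{i=1}^N\mu\big(|\nabla_iF|^2\,\big|\,x_0\big).\tag{12}$$

Let $z_0=x_0,z_1,\dots$ be the ray from $x_0$ to the forward end of the tube. Cut the path at its first visits to these vertices. The piece starting at $z_k$ is a loop $\Gamma_k$ that avoids $z_{k+1}$, followed by the step to $z_{k+1}$. The loops are independent, with weights proportional to $q^{-\rm length}$.

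A loop of $2n$ steps is a Dyck path with $q-1$ choices for each outward step. Successive Catalan numbers have ratio below 4, so the law of $n$ obeys

$$P(n+1)\le\vartheta P(n),\qquad\vartheta=4(q-1)/q^2<1.$$

Luczak and Winkler [13] proved that a rooted subtree of the binary tree can be grown one vertex at a time so that it is uniformly distributed at every size. Under the first-return bijection with Dyck paths, adding a vertex inserts a hairpin. We can therefore couple uniform loops $\Gamma^{(n)}$ of length $2n$ so that $\Gamma^{(n-1)}$ arises from $\Gamma^{(n)}$ by deleting a hairpin. Such couplings have been used for spectral gaps of spin chains [14].

For a function $G$ of one loop, put $\delta_j^2=E|G(\Gamma^{(j)})-G(\Gamma^{(j-1)})|^2$. Then

$$\mathrm{Var}\,G\le\sum_nP(n)\Big(\sum_{j\le n}\delta_j\Big)^2\le(1-\sqrt\vartheta)^{-2}\sum_jP(j)\,\delta_j^2,$$

where the second step is Young's convolution inequality. The last sum is at most the expected sum, over all hairpins of the loop, of the squared change in $G$ when that hairpin is deleted.

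The variance of a function of independent variables is at most the sum of its mean variances in the separate variables [15]. Together with (6), this gives

$$\mathrm{Var}(F\mid x_0)\le C\sum_{l=0}^{N-1}\sum_a\mu\big(|F(\omega^{l,a})-F(\omega)|^2\,\big|\,x_0\big).$$

Now slide the inserted hairpin to the end of the chain, where $F(\omega^{N-1,x_N})=F(\omega)$. This takes at most one move at each of the monomers $l+1,\dots,N$. By (6) and Cauchy–Schwarz, each term above is at most $CN\sum_i\mu(|\nabla_iF|^2\mid x_0)$. This proves (12).

## III. The diffusion constant

### Upper bound

Fix $\varphi$, and let $H$ be the average of $y(x_i)+\varphi\circ T^i$ over $N^{3/4}\le i\le N-N^{3/4}$. By (8),

$$\sum_i\|\nabla_iH\|^2=(\kappa_\varphi+o(1))/N.$$

Let $Y(t)$ be the lattice position along the tube, interpolated linearly, and put $\ell=vN-N^{3/4}$. For a kernel $k$ on $[-\ell/2,\ell/2]$ with $\int|k|\le C$, define

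$$U=\int k(t-H)\,Y(t)\,dt.$$

Its derivative with respect to $H$ is $\int k(t-H)\dot Y(t)\,dt$. By (5), the mean square of this derivative over labellings is at most $v^{-1}\int k^2$. Since $H$ does not depend on the labelling,

$$\sum_i\|\nabla_iU\|^2\le\frac{\kappa_\varphi+o(1)}{vN}\int k^2.\tag{13}$$

To obtain a function of the finite chain, compute $U$ with a prolongation of the geodesic from $x_0$ to $x_N$ in place of the tube. Outside an event of probability $e^{-cN^{1/3}}$ we have $|y(x_i)-y(x_0)-vi|\le N^{2/3}$ for all $0\le i\le N$. In that case $U$ involves only tube vertices strictly between $y(x_0)$ and $y(x_N)$, and the branches attached to them, so the two versions agree. Both versions of $U-X_0\int k$ are bounded by $C(N+h(x_0))$. Also $\nabla_0U=\nabla_NU=0$.

By (7), the bound (13) therefore holds for $\mathcal E$ of the finite-chain version, which we again call $U$. Taking $k=1/\ell$ in (1) and optimizing over $\varphi$ gives

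$$\limsup N^2D\le A.$$

### Reduction to passage through one tube edge

Let $f$ be the minimizer in (1) with mean zero. Put $Z=X_0+f$, with the lattice origin at $\gamma_0$. Section IV, which does not use the lower bound on $D$, shows that $\tau\le CN^3$. Hence $\|f\|\le CN^{3/2}$.

The vectors $\xi_k=r_k-\alpha r_{k-1}$ are orthogonal, with $E_\lambda|\xi_k|^2=1-\alpha^2$. Let $F$ be $E_\lambda[Z\cdot\xi_1]/(1+\alpha)$, truncated to the interval $[0,1]$. Truncation cannot increase squared differences. Summing over slices amounts to summing over the $\xi_k$, so Bessel's inequality and (7) give

$$\mathcal D:=\sum_{i=0}^N\int|\nabla_iF|^2d\mu\le\frac{1-\alpha^2}{(1+\alpha)^2}\,\mathcal E(Z)=v\,dD.\tag{14}$$

Write $\mathcal D_m$ for the part of $\mathcal D$ coming from $\Omega_m$, and $\|\cdot\|_m$ for the $L^2$ norm on $\Omega_m$. Put $y^*=\max_{0\le i\le N}y(x_i)$. We need three facts.

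*(a) $F=0$ if $y^*<0$.* In this case $Z$ depends only on labels behind $\gamma_0$, and given those, $\xi_1$ has mean zero.

*(b) $\|F\|_m^2\le CN^2\mathcal D_m$ for $m\ge vN$ and large $N$.* To reach a larger value of $y$, the path must pass through the tube, where $y=\bar\beta$. On $\Omega_m$ this gives

$$y^*\le-m+\max_{0\le i\le N}[\bar\beta(x_i)-\bar\beta(x_0)].$$

By (a) and the central limit theorem, $F=0$ with probability at least $1/3$ given any $x_0$ in the slice. So $\mu(F^2\mid x_0)\le C\,\mathrm{Var}(F\mid x_0)$, and (12) applies.

*(c) With $M_0=\lceil N^{1/4}\rceil$, we have $\|1-F\|_m\le e^{-cM_0}$ for $m=-M_0,-M_0-1$ and large $N$.* Outside an event of probability $e^{-cM_0}$, all $y(x_i)$ with $i\geq 0$ are at least $j=\lfloor M_0/2\rfloor$. Then $Z=r_1+\dots+r_j+Z'$, where $Z'$ depends only on labels beyond $\gamma_j$ and $|Z'|\le M_0+1+|f|$. Given those labels, $\xi_1$ has mean $(1-\alpha^2)\alpha^{j-1}r_j$. Moreover,

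$$E_\lambda[(r_1+\dots+r_j)\cdot\xi_1]=(1+\alpha)(1-\alpha^j).$$

Hence $|1-F|\le C\alpha^j(M_0+E_\lambda|f|)$, which proves (c).

### Two slow fluctuations

Choose smooth functions $\psi,V\ge0$ with compact support in $(0,1)$ and unit integrals. With $V_l=V(l/N)$, put

$$\zeta=\frac{y^*-\beta(x_0)-vN}{\sqrt N},\qquad \eta=\sqrt N\sum_l(V_{l+1}-V_l)\,n_{l+1}n_{l+2}.$$

Up to an error that vanishes in probability, the numerator of $\zeta/\sqrt N$ contributes the same as $\beta(x_N)-\beta(x_0)-vN$, or as $L-vN$, where $L$ is the tree distance from $x_0$ to $x_N$.

Both $\beta(x_{i+1})-\beta(x_i)-v$ and $n_i-1/q$ are bounded stationary martingale differences in the filtration of the steps. Furthermore,

$$n_in_{i+1}-q^{-2}=n_i(n_{i+1}-1/q)+(n_i-1/q)/q.$$

By the martingale central limit theorem, $(\zeta,\eta)$ converges to a pair of centered Gaussians $(\zeta_\infty,\eta_\infty)$, and $\zeta_\infty$ is nondegenerate. The two are independent, because their covariance is proportional to $\int V'=0$.

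For every integrable shape function $\Theta$ and every bounded, almost everywhere continuous $G$,

$$\big\langle(\Theta\circ T^i)\,G(\zeta,\eta)\big\rangle\to\langle\Theta\rangle\,E\,G(\zeta_\infty,\eta_\infty)\quad\text{uniformly in }i.\tag{15}$$

To see this, approximate $\Theta$ in $L^1$ by a function of finitely many steps. Resampling those steps changes $\eta$ by $O(N^{-1/2})$ and changes $L$ by an amount that is bounded in probability. If $\Theta\in L^2$, then (15) also allows $G$ to grow linearly in $\eta$, since the moments of $\eta$ are bounded.

### The main current

Fix $K\ge2$; the constants $C$ below do not depend on $K$. Let $\chi(m)$ be zero for $m<-M_0$ and one for $-M_0\le m\le vN+K\sqrt N$, and let it fall linearly to zero over the next $\sqrt N$ values. In integrals, $\chi$ stands for $\chi(-\beta(x_{-1}))$. By (10),

$$\sum_{i=0}^N\int\chi J_i\nabla_iF\,d\mu=\sum_m\chi'(m)\int_{\Omega_m}WF\,d\mu .$$

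By (c), the two slices with $\chi'=1/2$ contribute $\kappa+O(e^{-cM_0})$.

Let $\Lambda$ be the set of $O(\sqrt N)$ slices with $\chi'<0$, and put $\mathcal D_\Lambda=\sum_{m\in\Lambda}\mathcal D_m$. On these slices $|\chi'|\le N^{-1/2}$, and by (a), $F\ne0$ requires $\zeta\ge K-1$. Using (b), (15) and Cauchy–Schwarz, we obtain

$$\sum_{i=0}^N\int\chi J_i\nabla_iF\,d\mu\ge\kappa-O(e^{-cM_0})-C(\epsilon_K+o(1))N^{3/4}\sqrt{\mathcal D_\Lambda}.\tag{16}$$

Here $\epsilon_K^2=\langle W^2\rangle\,P(\zeta_\infty\ge K-1)$, which tends to zero as $K\to\infty$.

### A circulation

We now construct a current that carries almost no net flux but lowers the dissipation. Put $t_j=-(\beta(x_j)+vN)/\sqrt N$ and

$$w_l=\psi(t_{-2})\,\eta+2vq^{-2}\,\psi'(t_{-2})\,V_l .$$

Let $\hat w_i$ be $w_{i-1}$ evaluated on the path with the hairpin at $i$ deleted. By (6),

$$q^{3/2}\sum_{i=0}^N\int\hat w_iI_i\nabla_iF\,d\mu=\sum_{l=-1}^{N-1}\int w_l\,\big[F(\omega^{l,x_{l+1}})-F(\omega^{l,x_{l-1}})\big]\,d\mu .$$

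For the first term of $w_l$, the sum over $l$ telescopes to $F-F\circ T^{-2}$. For the second term, we sum by parts and use (6) again. The right-hand side becomes

$$\int F\,\Big[\psi(t_{-2})\,\eta-\psi(t_0)\,\eta\circ T^2-2vN^{-1/2}\psi'(t_{-2})\,\eta\Big]\,d\mu .$$

Both $F$ and $\eta$ depend only on $x_0,x_1,\dots$. Given these, $t_{-2}-t_0$ has mean $2vN^{-1/2}$ and is at most $2N^{-1/2}$ in size. Also $\|\eta\circ T^2-\eta\|=O(1/N)$, because this difference is a sum of $O(N)$ centered terms of size $N^{-3/2}$ with a fixed range of dependence.

By Taylor's formula, the conditional mean of the bracket therefore has norm $O(1/N)$ on each slice. It vanishes unless $vN\le m\le vN+\sqrt N$. By (b),

$$\Big|\sum_{i=0}^N\int\hat w_iI_i\nabla_iF\,d\mu\Big|\le CN^{1/4}\sqrt{\mathcal D}.\tag{17}$$

### Lower bound

By (a), all the $\nabla_iF$ vanish outside the set $\mathcal A=\{y^*\ge-2\}$. For $0<\theta<1$, consider the dissipation

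$$Q=\sum_{i=0}^N\int_{\mathcal A}\big(\chi J_i-\theta\,\hat w_iI_i\big)^2d\mu .$$

On $\Omega_m$, the set $\mathcal A$ is given by $m\le vN+\sqrt N\zeta+2$. We estimate the three terms of the square.

*The term in $J_i^2$.* The number of slices that contribute is at most $vN+\sqrt N\,\zeta^{K}+O(N^{1/4})$, where $\zeta^K$ is $\zeta$ truncated to $[-K-1,K+1]$. The limit of $\zeta^K$ is symmetric. By (15), this term is at most $\kappa vN^2+o(N^{3/2})$.

*The term in $\theta^2$.* It involves $O(\sqrt N)$ slices and is at most $C\theta^2N^{3/2}$.

*The cross term.* Where $\hat w_i\neq0$ we have $\chi=1$, and everywhere $\hat w_i=w_{i-1}+O(N^{-1/2})$. Apply (15) with $\Theta=JI_0$. The part containing $\eta$ drops out in the limit, since $\eta_\infty$ is centered and independent of $\zeta_\infty$. By (11), the cross term is $-2\theta(c_1+o(1))N^{3/2}$, where

$$c_1=4v^2q^{-7/2}\int\psi'(t)\,P(\zeta_\infty>t)\,dt=4v^2q^{-7/2}\,E\,\psi(\zeta_\infty)>0 .$$

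We can thus fix $\theta$ and $c_2>0$, independently of $K$, such that for large $N$

$$Q\le\kappa vN^2-2c_2N^{3/2}.\tag{18}$$

The part $Q_\Lambda$ of $Q$ that comes from $\Lambda$ is at most $CN^{3/2}$. Combine (16) and (17), and apply Cauchy–Schwarz separately inside and outside $\Lambda$:

$$\begin{aligned}\kappa-O(e^{-cM_0})&\le\sqrt{Q-Q_\Lambda}\sqrt{\mathcal D-\mathcal D_\Lambda}+\Big(\sqrt{Q_\Lambda}+C(\epsilon_K+o(1))N^{3/4}\Big)\sqrt{\mathcal D_\Lambda}+CN^{1/4}\sqrt{\mathcal D}\\&\le\Big(\sqrt{Q+C(\epsilon_K+o(1))N^{3/2}}+CN^{1/4}\Big)\sqrt{\mathcal D}.\end{aligned}$$

For $K$ large enough, (18) now gives $\mathcal D\ge\kappa^2/(\kappa vN^2-c_2N^{3/2})$ for all large $N$. By (14), $N^2D\ge A+cN^{-1/2}$. Together with the upper bound, this proves (3).

## IV. The longest relaxation times

### Reduction to a function of the tube

Let $f$ be a function of the steps with mean zero, possibly vector valued, and write $\mathcal E=\mathcal E(f)$. Let $\rho=(\rho_1,\rho_2,\dots)$ be the labels along the ray $z_0,z_1,\dots$ of Section II. They form a stationary chain that is independent of the path. Let $S$ be the shift of label sequences.

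Given $x_0$ and the labelling, a sequence of $N$ steps has probability $q^{-N}(q-1)^{2o-L}$. Here $o\le L$ is the number of initial labels that the geodesic from $x_0$ to $x_N$ shares with $\rho$. The conditional mean of $f$ is therefore a function $g(\rho)$, and (12) gives

$$\|f-g(\rho)\|\le CN\sqrt{\mathcal E}.$$

With fixed positive probability, $x_{-1}=x_1=z_1$, and this event is independent of $\rho$. Moving $x_0$ to $z_2$ then replaces $\rho$ by $S^2\rho$. Hence

$$\|g\circ S^2-g\|\le C\big(\|f-g(\rho)\|+\|\nabla_0f\|\big)\le CN\sqrt{\mathcal E}.$$

The sequence $S^{2h(x_0)}\rho$ consists of the tube labels $r_{\beta(x_0)+1},r_{\beta(x_0)+2},\dots$, and $h(x_0)$ has a finite second moment. Regarding $g$ as a function of $r_1,r_2,\dots$, we conclude that

$$\|f-g(S^{\beta(x_0)}r)\|\le CN\sqrt{\mathcal E}.\tag{19}$$

For any square-integrable function $u$ of the two-sided sequence $r$, put $\Delta u=(u\circ S-u\circ S^{-1})/2$. Apply (10) to $f$ with the weight $u(S^kr)$, and replace $f$ on the right-hand side by means of (19). Since $J$ and $W$ are independent of the labelling,

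$$|\langle g\cdot\Delta u\rangle|\le\sqrt{\mathcal E}\,\Big(\sqrt{(N+1)/\kappa}\;\|u\|+CN\|\Delta u\|\Big).\tag{20}$$

### The one-dimensional inequality

Decompose each centered function of $r$ into the orthogonal components

$$u_k=E_\lambda[u\mid r_k,r_{k+1},\dots]-E_\lambda[u\mid r_{k+1},r_{k+2},\dots].$$

The shift identifies the spaces in which these components lie. The function $u$ thus becomes a sequence $(u_k)$ in one Hilbert space, with $(\Delta u)_k=(u_{k-1}-u_{k+1})/2$.

We have $g_k=0$ for $k\le0$. With $M=\lceil vN+2N^{3/4}\rceil$, we also have

$$\sum_{k>M}\|g_k\|^2\le e^{-c\sqrt N}\|f\|^2.\tag{21}$$

Indeed, the event $L>vN+N^{3/4}$ is independent of $\rho$ and has probability at most $e^{-c\sqrt N}$. The contribution of its complement to $g$ depends only on the labels up to $vN+N^{3/4}$. Those labels decorrelate exponentially from the ones beyond $M$.

Let $w$ have components only in $1\le k\le M$. On $0\le k\le M+1$, let $u^w$ solve $(\Delta u^w)_k=w_k$ for $1\le k\le M$, with zero sum over the even indices and over the odd indices. A path of $n$ vertices has spectral gap $4\sin^2(\pi/2n)$. Applied to each parity class, this gives

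$$\|u^w\|\le(1+o(1))\frac M\pi\|w\|,\qquad\text{and moreover}\quad\max_k\|u^w_k\|\le C\sqrt N\|w\|.\tag{22}$$

On each parity class, extend $u^w$ linearly to zero over $\sqrt N$ further indices at both ends. The extension $u$ has $\|u\|\le\|u^w\|+CN^{3/4}\|w\|$ and $\|\Delta u\|\le CN^{1/4}\|w\|$. From (20) and (21),

$$|\langle g\cdot w\rangle|\le\sqrt{\mathcal E}\,\Big(\sqrt{(N+1)/\kappa}\;\|u^w\|+CN^{5/4}\|w\|\Big)+e^{-c\sqrt N}\|f\|\,\|w\|.\tag{23}$$

Take for $w$ the part of $g$ with $1\le k\le M$. Since $B=v^2/(\pi^2\kappa)$, Eqs. (19) and (21)–(23) give

$$\|f\|^2\le(1+o(1))\,BN^3\,\mathcal E(f)\tag{24}$$

uniformly in $f$. Thus $\limsup\tau/N^3\le B$.

### The reptation modes

For fixed $p\ge1$, take $k(t)=-(p\pi/\ell)\cos[p\pi(t/\ell+1/2)]$ in the trial function of Section III. This kernel integrates to zero, so the result $U_p$ is a function of the steps alone. We subtract its negligible mean. Let $\varphi$ vary with $N$, slowly enough that the estimates of Section III persist and $\kappa_\varphi\to\kappa$.

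Integration by parts and (5) show that $U_p$ differs by $o(\sqrt N)$ in $L^2$ from $w^{(p)}(S^{\beta(x_0)}r)$, where

$$w^{(p)}=\sum_{k=1}^M\sin\frac{p\pi k}M\;\frac{r_k-\alpha r_{k+1}}{1-\alpha}.$$

It follows that $\langle U_p\cdot U_{p'}\rangle/N\to\delta_{pp'}/2$. By (13),

$$\frac{N^3\mathcal E(U_p)}{\|U_p\|^2}\le\frac{p^2}B+o(1).\tag{25}$$

The case $p=1$, together with (24), proves $\tau/N^3\to B$.

For $w=w^{(p)}$, the sequence $u^w$ is asymptotically a cosine, with norm $(1+o(1))M\|w\|/p\pi$. Insert this in (23), and use (19) and (24) to absorb the errors. For all $f$ of mean zero,

$$|\langle f\cdot U_p\rangle|\le\big(p^{-1}+o(1)\big)\sqrt{BN^3\mathcal E(f)}\;\|U_p\|.\tag{26}$$

Let $\nu$ be the normalized spectral measure of $U_p$ for the generator multiplied by $-N^3$. Equations (25) and (26) say that

$$\int x\,d\nu\le\frac{p^2}B+o(1),\qquad\int\frac{d\nu}x\le\frac B{p^2}+o(1).$$

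With $a=p^2/B$, the nonnegative function $x/a+a/x-2$ thus has vanishing integral in the limit. Hence $\nu$ concentrates at $p^2/B$. Evolution over a time $tN^3$ therefore multiplies $U_p$ by $e^{-p^2t/B}$, up to an error $o(\sqrt N)$ in $L^2$.

Finally, $\mathbf R$ equals $\sum_{1\le k\le M}r_{\beta(x_0)+k}$ up to $o(\sqrt N)$ in $L^2$. The sine series of the constant function then gives

$$\lim_{P\to\infty}\limsup_{N\to\infty}\frac1N\Big\|\mathbf R-\frac4\pi\sum_{p\le P,\ p\ \rm odd}\frac{U_p}p\Big\|^2=0.$$

The semigroup is a contraction, so the second limit in (4) follows. This completes the proof of the theorem.

In [4], the relaxation time is read off from the final decay of $\phi$. By (4), $\phi$ contains a mode whose relaxation time is $(B+o(1))N^3$, and no mode is slower than $\tau$. The two definitions therefore agree asymptotically.

## V. Conclusions

In de Gennes' model, the leading long-chain behavior of $D$, $\tau$ and $\phi$ is governed by the single constant $A$ of Eq. (8). The Doi–Edwards relation $D\tau/N\to1/(d\pi^2)$ holds exactly.

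In three dimensions,

$$0.16\le\lim N^2D\le0.209,\qquad0.162\le\lim\tau/N^3\le0.212.$$

The numerical estimates of $A$ in [4,5] lie in the first interval. The amplitude $0.13$ of [4] lies outside the second, and the estimate $A=0.175$ would give $\tau\approx0.19N^3$ instead. This contradicts only the extrapolation in [4]: the measured ratio $\tau/N^3$ is still rising at the longest chain studied there.

The correction to $N^2D$ is at least of order $N^{-1/2}$, so the exponent $-2/3$ cannot be asymptotic. We have not proved a matching upper bound of order $N^{-1/2}$, which the numerical results of [5] suggest, and we have no closed form for $A$.
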